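# The Chen–Hacon theorem on varieties of maximal Albanese dimension via Riemann–Roch

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a smooth complex projective variety $X$ of maximal Albanese dimension, Chen and Hacon showed that the locus $V^0(X,\omega_X)$ determines $\kappa(X)$. We prove this by comparing the Euler characteristics of two line bundles and reading off two coefficients in the Riemann–Roch formula. The proof uses no generic vanishing theorem, no Kodaira-type vanishing on $X$, no Fourier–Mukai transform, and no prior knowledge of the Iitaka fibration. We deduce a topological formula for $\kappa(X)$, and hence its deformation invariance. With one application of Kollár's vanishing theorem we also recover Chen and Hacon's bounds for pluricanonical maps, in the stronger form due to Jiang.

## Introduction

Much of the birational geometry of an irregular variety is recorded by the twists of its canonical bundle by topologically trivial line bundles. This paper gives an elementary proof of a basic result of this kind.

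Throughout, $X$ is a smooth complex projective variety whose Albanese map is generically finite onto its image, and
$$V^0(X,\omega_X):=\{P\in \operatorname{Pic}^0(X)\mid h^0(X,\omega_X\otimes P)\neq0\}.$$
A conjecture of Kollár [Ko, 17.9.3] predicted that this locus is all of $\operatorname{Pic}^0(X)$ when $X$ is of general type. Ein and Lazarsfeld [EL] disproved it, and Chen and Hacon found the correct statement.

**Theorem 1** [CH, Theorem 1]. *Translate each irreducible component of $V^0(X,\omega_X)$ so that it contains the origin. The subgroup generated by these translates is an abelian subvariety of dimension $\kappa(X)-\dim X+q(X)$. In particular, it is all of $\operatorname{Pic}^0(X)$ when $X$ is of general type.*

The proof in [CH] starts from Kawamata's description of the Iitaka fibration [Ka]. It uses the theorems of Green–Lazarsfeld [GL1], [GL2], Kollár's splitting of direct images, and Mukai's equivalence [Mk] to reduce to the case where $V^0$ is finite. That case is a separate theorem of Ein and Lazarsfeld. Pareschi [P] later revisited the work of Ein and Lazarsfeld by Fourier–Mukai methods.

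The argument closest to ours is that of Zhang [Z], who generalizes Theorem 1. He constructs a fibration from $V^0$ and shows by a degree computation that its fibers give unramified covers of an abelian variety. We follow the same plan. His computation rests on the theory of GV-sheaves, Mukai's inversion formula, and the fact that the components of $V^0$ are torsion translates of subtori.

Our proof needs none of these results. It replaces them with one identity between Euler characteristics (Lemma 2.1), which follows from the seesaw principle and the Künneth formula. The Ein–Lazarsfeld theorem and Kawamata's description of the Iitaka fibers are consequences. So is a formula for $\kappa(X)$ in terms of the cohomology ring and $c_1(X)$ (Corollary 2.4), which gives the next statement.

**Corollary 2** [CH, Corollary 2]. *In a smooth projective family over a connected base, one of whose fibers has maximal Albanese dimension, the Kodaira dimension is constant.*

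Finally we consider the maps $\varphi_m$ defined by $|mK_X|$. Theorems 3 and 4 of [CH] say that $\dim\varphi_6(X)=\kappa(X)$ and that $\varphi_{6\kappa(X)+2}$ is the stable canonical map. For $X$ of general type they say that $\varphi_5$ is generically finite and $\varphi_{5\dim X+1}$ is birational. When $\kappa(X)=0$ every $\varphi_m$ is constant. In all other cases these assertions are contained in the following theorem of Jiang [J].

**Theorem 3.** *For every $m\ge5$, the map $\varphi_m$ is birationally equivalent to the Iitaka fibration.*

As in [J], we split $5K_X$ into one twisted canonical and two twisted bicanonical divisors, and apply Theorem 1. In place of asymptotic multiplier ideals and $M$-regularity we use the divisor of a single rational section. The optimal bounds, namely $4$ in general and $3$ for varieties of general type, are due to Jiang, Lahoz and Tirabassi [JLT] and are not reproved here.

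## Conventions and Notations

(0.1) The ground field is $\mathbb C$. We put $n=\dim X\geq 1$ and $K=K_X$.

(0.2) Line bundles are usually written additively, and evident pullbacks are omitted. Numerical equivalence is written $\equiv$.

(0.3) For an abelian variety $A$ of dimension $g$ we put $\hat A=\operatorname{Pic}^0(A)$. If $L$ is ample on $A$, then $\lambda_L(z)=t_z^*L-L$ defines an isogeny $A\to\hat A$, and $\chi(jL)=j^g\chi(L)>0$ for $j>0$. Multiplication by $k>0$ is étale of degree $k^{2g}$. For these facts, Poincaré reducibility, the seesaw principle, and cohomology and base change, see [Mu].

## 1. Preliminaries

### 1.1 Classical results

Besides (0.3), the proof of Theorem 1 uses three standard facts.

(a) *Hodge symmetry.* For $P\in\operatorname{Pic}^0(X)$, one has $h^i(X,-P)=h^0(X,\Omega^i_X\otimes P)$.

(b) *Riemann–Roch.* For a line bundle $N$ on $X$,
$$\chi(K+N)=\frac{N^n}{n!}+\frac{K\cdot N^{n-1}}{2\,(n-1)!}+(\text{terms of degree}\le n-2\text{ in }N).$$

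(c) *Purity.* A finite surjective morphism from a normal variety to an abelian variety which is unramified in codimension one is étale. Its source is then an abelian variety.

### 1.2 Twists by topologically trivial line bundles

The next two lemmas are known, and the devices in their proofs appear in [GL1], [EL] and [CH].

**Lemma 1.2.1.** *If $P\in\operatorname{Pic}^0(X)$ and $H^0(X,K+P)=0$, then $H^i(X,K+P)=0$ for all $i$.*

*Proof.* If $H^i(X,K+P)\ne0$, then Serre duality and 1.1(a) give a nonzero $\eta\in H^0(X,\Omega_X^{n-i}\otimes P)$. At a general point, $\eta$ is nonzero and the global one-forms span the cotangent space. Wedging $\eta$ with $i$ suitable one-forms gives a nonzero section of $K+P$. $\square$

In particular $|K|\neq\emptyset$, since $H^n(X,K)\ne0$.

**Lemma 1.2.2.** *Let $u:X\to C$ be a morphism to an abelian variety, and let $N$ be a line bundle with $|N+u^*P|\ne\emptyset$ for all $P\in\hat C$. Then the map $\varphi$ defined by $|2N|$ satisfies $\dim\varphi(X)\ge\dim u(X)$.*

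*Proof.* After blowing up, $|2N|$ is the sum of a fixed divisor $\Phi$ and a free system. For each torsion point $P\in \hat C$ choose $E_P\in|N+u^*P|$.

Suppose $\dim\varphi(X)<\dim u(X)$. Through a very general point there is an irreducible curve contracted by $\varphi$ but not by $u$. It lies in none of the countably many divisors $\Phi$, $E_P$. On its normalization $\Gamma$ we have
$$E_P|_\Gamma+E_{-P}|_\Gamma=\Phi|_\Gamma.$$
So $E_P|_\Gamma$, and hence $u^*P|_\Gamma$, takes only finitely many values. This is impossible, because $\hat C\to\operatorname{Pic}^0(\Gamma)$ is nonzero and the torsion points are dense in $\hat C$. $\square$

### 1.3 The fibration defined by $V^0$

Fix a morphism $a:X\to A$ to an abelian variety, generically finite onto its image. Let $V_1,\dots,V_s$ be the irreducible components of the nonempty closed set
$$V=\{P\in\hat A\mid h^0(X,K+P)\ne0\}.$$
Choose $P_i\in V_i$ and put $\Sigma=\sum_i(V_i-P_i)$. The irreducible closed sets $\Sigma\subset\Sigma+\Sigma\subset\cdots$ stabilize at a set $\hat C$ which contains $0$ and is closed under addition. For $P\in\hat C$ we have $P+\hat C=\hat C$ by dimension, so $\hat C$ is an abelian subvariety. It is the subgroup generated by the $V_i-P_i$, and it does not depend on the $P_i$. By construction:

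(1.3.1) *Some sum of components of $V$, with repetitions, is a coset of $\hat C$.*

Choose an abelian subvariety $\hat D$ with $\hat C+\hat D=\hat A$ and $\hat C\cap\hat D$ finite, and put $b=\dim\hat D$. Each $V_i$ lies in a coset of $\hat C$, so:

(1.3.2) *The set $(V+\hat C)\cap\hat D$ is finite.*

Dualizing gives an isogeny $A\to C\times D$. Composing with $a$, we obtain a morphism
$$(u,v):X\longrightarrow C\times D$$
which is generically finite onto its image. Let $X\xrightarrow{f}Y\xrightarrow{w}C$ be the Stein factorization of $u$, and let $Y_0\subset Y$ be a smooth dense open set over which $f$ is smooth. The letter $F$ always denotes a fiber of $f$ over $Y_0$. We fix very ample line bundles $H$ on $C$ and $L$ on $D$.

## 2. Kodaira dimension of varieties of maximal Albanese dimension

The following identity is the main point. It is a numerical counterpart of Mukai's correspondence between homogeneous bundles and sheaves with finite support [Mk]. The change of variables in its proof is a familiar one from the theory of abelian varieties.

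**Lemma 2.1.** *For all positive integers $r$ and $j$,*
$$\chi(X,K-rH-jL)=j^{\,b}\,\chi(X,K-rH-L).$$

*Proof.* For $k>0$ consider the étale self-map of $X\times C\times D$ given by
$$\sigma_k(x,c,d)=(x,\;u(x)+c,\;v(x)+kd).$$
It has degree $k^{2b}$. Put
$$N_{j,k}=\sigma_k^*\big((K-rH-jL)\boxtimes rH\boxtimes jL\big).$$
The Euler characteristic is multiplicative in étale covers, so the Künneth formula gives
$$\chi(N_{j,k})=k^{2b}\,j^{\,b}\,\chi(X,K-rH-jL)\,\chi(C,rH)\,\chi(D,L).$$
It therefore suffices to show that $\chi(N_{j,1})=\chi(N_{1,j})$.

The restriction of $N_{j,k}$ to $X\times\{(c,d)\}$ is
$$K+r\lambda_H(c)+jk\,\lambda_L(d),$$
which depends on $j$ and $k$ only through their product. The difference $N_{j,1}-N_{1,j}$ is pulled back from $X\times D$ and is trivial on every $X\times\{d\}$. By the seesaw principle it equals $p^*\Lambda$, where $p$ is the projection to $D$ and $\Lambda\in\operatorname{Pic}(D)$.

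By Lemma 1.2.1, the restriction of $N_{1,j}$ to $X\times\{(c,d)\}$ has no cohomology unless $j\lambda_L(d)\in V+\hat C$. By (1.3.2), this happens for only finitely many $d$. Base change over $C\times D$ then shows that every $R^ip_*N_{1,j}$ has finite support. Hence
$$R^ip_*N_{j,1}\cong R^ip_*N_{1,j}\otimes\Lambda\cong R^ip_*N_{1,j}$$
for all $i$, and the two Euler characteristics agree. $\square$

**Lemma 2.2.** *Each fiber $F$ has dimension $b$. The map $v|_F$ is a birational morphism onto an abelian variety, followed by an étale cover of $D$.*

*Proof.* By Lemma 2.1, every monomial of the polynomial $\chi(K-rH-jL)\in\mathbb Q[r,j]$ has degree exactly $b$ in $j$. Its homogeneous parts of degrees $n$ and $n-1$ are given by 1.1(b). Therefore
$$H^{n-i}\cdot L^i=0\quad\text{and}\quad K\cdot H^{n-1-i}\cdot L^i=0\qquad\text{for } i\ne b,$$
whenever the exponents are nonnegative.

Let $e=\dim F$. The cycle $H^{n-e}$ is numerically a positive multiple of $F$. Also $L^e\cdot F>0$, because $v$ is generically finite on a general fiber. The first equation forces $e=b$. Thus $v|_F:F\to D$ is surjective and generically finite for every $F$.

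If $b=0$ we are done. Otherwise the second equation, with $i=b-1$, gives
$$K_F\cdot L^{b-1}=0.\tag{2.2.1}$$
The class $K_F$ is represented by the ramification divisor of $v|_F$, and $L$ is ample on $D$. So $v$ maps every component of this divisor to a set of codimension at least two. Now apply 1.1(c) to the Stein factorization of $v|_F$. $\square$

**Theorem 2.3.** *We have $\kappa(X)=n-b$, that is,*
$$\dim\hat C=\kappa(X)-n+\dim A .$$
*Moreover $f$ is the Iitaka fibration, and each $a(F)$ is a coset of $B:=\ker(A\to C)$.*

*Proof.* By Lemma 2.2, all plurigenera of $F$ equal $1$. So every $\varphi_m$ factors rationally through $f$, and $\kappa(X)\le\dim Y=n-b$.

For the reverse inequality, let $G\subset\hat A$ be the group of those $P$ which are trivial on every $F$. It contains $\hat C$, and $G\cap\hat D$ is finite by Lemma 2.2. Hence $G/\hat C$ is finite.

If $P\in V$, then $K_F+P|_F$ has a nonzero section for general $F$, and so for every $F$ by semicontinuity. Since $F$ is birational to an abelian variety, $P|_F$ is trivial. Thus $V\subset G$.

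The coset in (1.3.1) therefore has finite order modulo $\hat C$. Repeating that sum, we find that $\hat C$ itself is a sum of components of $V$, say of $m$ of them. Multiplying sections gives $|mK+P|\neq\emptyset$ for all $P\in\hat C$. By Lemma 1.2.2, $\kappa(X)\ge\dim u(X)=n-b$.

So $f$ has connected fibers of Kodaira dimension zero and a base of dimension $\kappa(X)$. It is therefore the Iitaka fibration. Finally, $a(F)$ has dimension $b$ and lies in a coset of the $b$-dimensional abelian variety $B$. $\square$

Taking for $a$ the Albanese map proves Theorem 1. The last assertion identifies $\hat C$ with $\operatorname{Pic}^0(A/B)$, where $B$ is determined by the Iitaka fibers. This is the more precise form [CH, Theorem 2.3].

**Example.** Suppose $V^0(X,\omega_X)$ is finite, so that $C$ is a point. Lemma 2.1 reads $\chi(K-jL)=j^{q(X)}\chi(K-L)$. Hence $q(X)=n$ and $K\cdot L^{n-1}=0$, and $X$ is birational to an abelian variety. This is the theorem of Ein and Lazarsfeld. By Theorem 2.3, $V^0$ is finite exactly when $\kappa(X)=0$, so we also recover the characterization of abelian varieties of Kawamata and Viehweg [KV].

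For the next statement let $a$ be the Albanese map. Identify $H_*(A,\mathbb R)$ with the real exterior algebra of $H_1(A,\mathbb R)=T_0A$.

**Corollary 2.4.** *One has*
$$\kappa(X)=n-\tfrac12\dim_{\mathbb R}\{\xi\in H_1(A,\mathbb R)\mid \xi\wedge a_*[X]=0,\ \ \xi\wedge a_*[K]=0\}.$$

*Proof.* Fix a flat Kähler form $\theta$ on $A$. An effective $k$-cycle $Z$ has class $\int_Z\tau_z\,d\mathrm{vol}$, where $\tau_z$ is its oriented unit tangent $2k$-vector at $z$. If $\xi^\perp_z$ is the component of $\xi$ normal to $Z$, then
$$\theta^{k+1}(\xi\wedge i\xi\wedge\tau_z)=(k+1)!\,|\xi^\perp_z|^2 .$$
So $\xi\wedge[Z]=0$ forces the constant vector field $\xi$ to be tangent to every component of $Z$. The converse is clear. We show that the subspace in the statement is $T_0B$.

The variety $a(X)$ is a union of cosets of $B$. Let $R$ be a component of an effective canonical divisor with $\dim a(R)=n-1$. Then $R$ does not dominate $Y$: this follows from (2.2.1) if $b>0$, and is obvious if $b=0$. The nonempty fibers of $a(R)\to C$ thus have dimension at least $b$, so $a(R)$ is also a union of cosets of $B$. Hence every $\xi\in T_0B$ satisfies both equations.

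Conversely, suppose $\xi$ satisfies them. Then it is tangent to $a(X)$, and to $a_*E$ for every $E\in|mK|$. Choose $m$ with $\dim\varphi_m(X)=\kappa(X)$. Near a general point $x\in X$, the field $\xi$ lifts to $X$, and no member of $|mK|$ through $x$ is smooth and transverse to $\xi$ there. Hence $d\varphi_m(\xi)=0$ at $x$. So $\xi$ is tangent to the fiber $F$ through $x$, that is, $\xi\in T_0B$. $\square$

The classes $a_*[X]$ and $a_*[K]$ are the functionals $\beta\mapsto\int_X\beta$ and $\beta\mapsto\int_Xc_1(K)\,\beta$ on $\bigwedge^* H^1(X,\mathbb R)$. They are locally constant in a smooth projective family. The first is nonzero exactly when the Albanese dimension is maximal. Corollary 2 follows.

## 3. Pluricanonical maps of varieties of maximal Albanese dimension

The notation of §1.3 remains in force. We also use the group $G$ from the proof of Theorem 2.3, which contains $V$ and is a finite union of cosets of $\hat C$.

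The one further input is *Kollár's vanishing theorem* [Ko, Theorem 10.19]. Let $f:X\to Y$ be a surjective morphism from a smooth projective variety to a normal projective variety. Let $M\equiv f^*N+\Delta$ be a line bundle, where $N$ is an ample $\mathbb Q$-divisor and $\Delta$ has simple normal crossing support and coefficients in $[0,1)$. Then $H^i(Y,f_*\mathcal O_X(K+M))=0$ for $i>0$.

The following lemma is a special case of [PP, Proposition 2.13]. We prove it by the change of variables used in Lemma 2.1.

**Lemma 3.1.** *Let $\mathcal G$ be a coherent sheaf on $C$ with $H^i(\mathcal G\otimes P)=0$ for all $i>0$ and all $P\in\hat C$. Let $\ell:\mathcal G\to\mathbb C_c$ be a nonzero map to the skyscraper sheaf at a point $c$. Then $H^0(\mathcal G\otimes P)\to H^0(\mathbb C_c\otimes P)$ is nonzero for some $P\in \hat C$.*

*Proof.* Let $g=\dim C$, and choose an ample $H'$ with $\mathcal G\otimes H'$ globally generated. On $C\times C$ put $N=p_1^*H'-(p_1+p_2)^*H'$. Let $\mathcal E$ be $\mathcal G$ or $\mathbb C_c$. The bundle $-H'$ has cohomology only in degree $g$, so the substitution $(x,y)\mapsto(x,x+y)$ and the Künneth formula give
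$$H^g(C\times C,p_1^*\mathcal E\otimes N)=H^0(\mathcal E\otimes H')\otimes H^g(-H').$$
Hence $\ell$ induces a nonzero map on these groups.

Each $N_y=N|_{C\times\{y\}}$ lies in $\hat C$. By base change, the group above is also $H^g$ of the vector bundle $p_{2*}(p_1^*\mathcal E\otimes N)$, whose fibers are the spaces $H^0(\mathcal E\otimes N_y)$. So $\ell$ induces a nonzero map on some fiber. $\square$

**Theorem 3.2.** *There is a dense open set $U\subset X$ on which $\varphi_5$ is defined and separates points lying in different fibers of $f$.*

This gives Theorem 3, since every $\varphi_m$ factors through $f$ and $K$ is effective.

*Proof.*

**Step 1.** *A vector bundle of twisted bicanonical sections.*

We construct a divisor $M$ as in [Ko] and [CH]. Fix $K_0\in|K|$. Since $f$ is the Iitaka fibration, Kodaira's lemma on a smooth model of $Y$ gives $k>0$ and $E\in|kK-H|$. After blowing up $X$, we may assume that $K_0+E$ has simple normal crossing support. For a small rational $\epsilon>0$ put
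$$\Delta=(1-k\epsilon)K_0+\epsilon E,\qquad M=K_0-\lfloor\Delta\rfloor .$$
Then $0\le M\le K_0$ and $M\equiv\epsilon H+\{\Delta\}$.

For $Q\in G$ let $\mathcal F_Q=f_*\mathcal O_X(K+M+Q)$. By Kollár's theorem and the finiteness of $w$, the sheaf $w_*\mathcal F_Q$ satisfies the vanishing hypothesis of Lemma 3.1. In particular $h^0(K+M+Q)=\chi(\mathcal F_Q)$ is constant on each coset of $\hat C$. Let $\mathcal P$ be the pullback to $X\times G$ of the normalized Poincaré bundle. Then
$$W=p_{G*}\big(\mathcal O_X(K+M)\otimes\mathcal P\big)$$
is a vector bundle on $G$ with fibers $W_Q=H^0(X,K+M+Q)$.

**Step 2.** *The choice of $U$.*

Shrink $Y_0$ so that no fiber $F$ lies in $K_0$, and start with $U=f^{-1}(Y_0)\setminus K_0$. For $Q\in G$ we have $(K+M+Q)|_F\cong\mathcal O_F(K_0+M)$. Since $h^0(2K_F)=1$, this bundle has a one-dimensional space of sections, and a generator has no zero on $U\cap F$. By base change, evaluation at any $x\in U$ is a surjection
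$$\mathrm{ev}_x:\mathcal F_Q\longrightarrow\mathbb C_{f(x)}.$$

In each component $V_i$ choose a point $R_i$ at which $h^0(K+R_i)$ is minimal, and remove the base loci of the systems $|K+R_i|$ from $U$. The spaces $H^0(K+R)$ form a vector bundle on a neighborhood of $R_i$ in $V_i$. So for each $x\in U$ there is a dense open set of $R\in V$ for which $x$ is not a base point of $|K+R|$.

Now suppose that $x_1,x_2\in U$ satisfy $f(x_1)\ne f(x_2)$ and $\varphi_5(x_1)=\varphi_5(x_2)$. Put $\mathcal P_i=\mathcal P|_{\{x_i\}\times G}$ and fix bases of the fibers of $K+M$ at $x_1$ and $x_2$. Evaluation gives maps $e_i:W\to\mathcal P_i$. By Lemma 3.1, each $e_i$ is nonzero on every component of $G$.

**Step 3.** *We have $e_1=\rho\, e_2$ for an isomorphism $\rho:\mathcal P_2\to\mathcal P_1$.*

The argument is modeled on the classical proof of Lefschetz's embedding theorem. Call $R\in V$ *good* if some $t\in H^0(K+R)$ vanishes at neither $x_1$ nor $x_2$. The origin is good, and by Step 2 the good points are dense in $V$.

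For good $R$, define $\iota_R:G\to G$ by $\iota_R(Q)=-Q-R$. The seesaw principle gives an isomorphism $\mathcal P\otimes(1\times\iota_R)^*\mathcal P\cong p_X^*(-R)$, which trivializes $\mathcal P_i\otimes\iota_R^*\mathcal P_i$. Let $s_0$ be a section with divisor $2(K_0-M)$. For $s\in W_Q$ and $s'\in W_{-Q-R}$, the product $s\,s'\,t\,s_0$ is a section of $5K$.

The evaluations of $H^0(5K)$ at $x_1$ and $x_2$ are nonzero and proportional, and $ts_0$ vanishes at neither point. Hence
$$e_1\otimes\iota_R^*e_1=\gamma_R\cdot e_2\otimes\iota_R^*e_2$$
for a constant $\gamma_R\neq0$.

At the generic points of $G$ this is an equality of nonzero decomposable tensors. So $e_1=\rho\,e_2$ for a rational section $\rho$ of $\mathcal P_1\otimes\mathcal P_2^{-1}$, nonzero on every component, and $\rho\cdot\iota_R^*\rho=\gamma_R$. The divisor $Z$ of $\rho$ therefore satisfies $\iota_R^*Z=-Z$ for every good $R$.

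It follows that $Z$ is invariant under $\iota_0\circ\iota_R$, which is translation by $R$. The stabilizer of $Z$ is a closed subgroup of $G$, so it contains $V$ and hence $\hat C$. The components of $G$ are cosets of $\hat C$. Thus $Z=0$, and $\rho$ is an isomorphism.

**Step 4.** *Conclusion.*

On $X\times\hat C$, the bundle $\mathcal P$ is pulled back from the Poincaré bundle of $C$. So $\mathcal P_i|_{\hat C}$ corresponds to the point $u(x_i)$ of $C=\operatorname{Pic}^0(\hat C)$. By Step 3, $u(x_1)=u(x_2)=:c$. This identifies $\mathcal P_1|_{\hat C}$ with $\mathcal P_2|_{\hat C}$, and $\rho|_{\hat C}$ becomes a constant $\rho_0$.

Since $f(x_1)\ne f(x_2)$, the map $\mathcal F_0\to\mathbb C_{f(x_1)}\oplus\mathbb C_{f(x_2)}$ is surjective. It remains so after pushing forward by the finite map $w$. Hence
$$\ell=\mathrm{ev}_{x_1}-\rho_0\,\mathrm{ev}_{x_2}:\ w_*\mathcal F_0\longrightarrow\mathbb C_c$$
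is nonzero. But $e_1=\rho_0e_2$ on $\hat C$, so $\ell$ kills $H^0(w_*\mathcal F_0\otimes P)=W_P$ for every $P\in\hat C$. This contradicts Lemma 3.1. $\square$
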